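\documentclass[a4paper,12pt,final]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Inf}{\operatorname{Inf}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Completely bounded Bohnenblust--Hille constants]{The completely bounded
Bohnenblust--Hille \\ constants for polynomials tend to $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bohnenblust--Hille inequality, completely bounded norm, Hankel
matrices, Bernstein's inequality, Sidon constant}
\subjclass[2020]{32A05, 43A46, 46L07}

\begin{abstract}
It is not known whether the constants in the Bohnenblust--Hille inequality for
complex polynomials stay bounded as the degree $m$ grows; their lower limit is
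at least $2$. We solve this problem when the supremum norm is replaced by the
completely bounded norm, in which the variables range over Hilbert space
contractions. The best constants for polynomials of degree at most $m$ then never
exceed $\sqrt{2e}$, and they converge to $2$. The proof rests on a sharp
Bernstein inequality for the trace norms of certain Hankel matrices. We also show
that the completely bounded Sidon constant for $m$-homogeneous polynomials in $n$
variables has exact order $m^{-1/4}\sqrt{n^{m-1}/(m-1)!}$ for large $n$. The
lower estimate holds for the ordinary Sidon constant as well. The boundedness
problem for the supremum norm remains open.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In 1931, H.~Bohnenblust and E.~Hille \cite{BH} solved Bohr's absolute convergence
problem for Dirichlet series by means of the following inequality: For each $m$
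there is a constant $D_m$, independent of $n$, such that
\begin{equation}\label{BH}
\Bigl(\sum_{|\alpha|\le m}|a_\alpha|^{\frac{2m}{m+1}}\Bigr)^{\frac{m+1}{2m}}
\le D_m\|P\|_\infty
\end{equation}
for every polynomial $P(z)=\sum_{|\alpha|\le m}a_\alpha z^\alpha$ on $\C^n$. Here
$\|P\|_\infty$ is the supremum of $|P|$ on the polydisc $\D^n$, and we take $D_m$
to be the best constant. The inequality is usually stated for $m$-homogeneous
polynomials. One additional variable makes any polynomial homogeneous, so the two
formulations have the same constant.

The first estimates for $D_m$ grew faster than any exponential. A.~Defant,
L.~Frerick, J.~Ortega-Cerd\`a, M.~Ouna\"{\i}es, and K.~Seip \cite{DFOOS} proved
that $D_m\le C^m$. F.~Bayart, D.~Pellegrino, and J.~Seoane-Sep\'ulveda \cite{BPS}
lowered the bound to $\exp(C\sqrt{m\log m})$, and Pellegrino and E.~Teixeira
\cite{PT} recently obtained a power of $m$; the bound $m^{1/2+o(1)}$ is reported
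in \cite{PT2}. In the other direction, it is shown in \cite[Theorem B]{PT} that
$\liminf_m D_m\ge2$. One would like to know whether $D_m$ is bounded, and if so,
whether $2$ is its limit.

We have not been able to answer these questions for the supremum norm, and this
paper contains no new upper bound for $D_m$. We answer both for the completely
bounded norm
\[
\|P\|_{\cb}=\sup\|P(T_1,\dots,T_n)\|,\qquad
P(T_1,\dots,T_n)=\sum_\alpha a_\alpha T_1^{\alpha_1}\cdots T_n^{\alpha_n},
\]
where the supremum extends over all contractions $T_1,\dots,T_n$ on a Hilbert
space, commuting or not. Clearly $\|P\|_\infty\le\|P\|_{\cb}$. We write
$D_m^{\cb}$ for the best constant in \eqref{BH} when $\|P\|_\infty$ is replaced by
$\|P\|_{\cb}$.

This version of the problem was introduced by S.~Arunachalam, A.~Dutt,
F.~Escudero Guti\'errez, and C.~Palazuelos \cite{ADEP}. They obtained the constant
$1$ for multilinear forms, and the constant $\sqrt{m+1}$ for polynomials of degree
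at most $m$ on the Boolean cube. Escudero Guti\'errez, M.~Saucedo, and Palazuelos
\cite{ESP} extended the constant $1$ to block-multilinear polynomials, that is,
polynomials that are affine in each of $m$ consecutive blocks of variables. Our
main result places no restriction on the monomials.

\begin{theorem}\label{main}
For every polynomial $P(z)=\sum_{|\alpha|\le m}a_\alpha z^\alpha$ on $\C^n$, with
$m\ge1$,
\begin{equation}\label{mainineq}
\Bigl(\sum_{|\alpha|\le m}|a_\alpha|^{\frac{2m}{m+1}}\Bigr)^{\frac{m+1}{2m}}
\le\min\Bigl\{\sqrt{2e},\ 2\,(5m+2)^{\frac1{2m}}\Bigr\}\,\|P\|_{\cb}.
\end{equation}
Moreover, $D_m^{\cb}\to2$ as $m\to\infty$.
\end{theorem}

The lower estimate comes from the example of \cite{PT}, which turns out to be
bounded in the stronger norm. That example is therefore asymptotically extremal
for the completely bounded problem, whatever the number of variables.

The upper estimate is deduced from an inequality of independent interest. For
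$1\le i\le n$, let $\Gamma_i=\Gamma_i(P)$ be the matrix whose rows are indexed by
$(\beta,j)\in\N_0^{i-1}\times\N_0$, whose columns are indexed by
$(k,\gamma)\in\N_0\times\N_0^{n-i}$, and whose entries are
\[
\Gamma_i\bigl((\beta,j),(k,\gamma)\bigr)=a_{(\beta,\,j+k+1,\,\gamma)}.
\]
When $n=1$, this is the usual Hankel matrix of $P$. We denote the trace norm by
$\|\cdot\|_{S_1}$ and the Hilbert--Schmidt norm by $\|\cdot\|_{S_2}$.

\begin{theorem}\label{bernstein}
If $P$ is a polynomial on $\C^n$ of degree at most $m$, then
\[
\sum_{i=1}^n\|\Gamma_i(P)\|_{S_1}\le m\,\|P\|_{\cb}.
\]
\end{theorem}

Equality holds for every monomial of degree $m$.

We mention two further consequences. The first concerns real polynomials
$p(x)=\sum_S\widehat p(S)\prod_{i\in S}x_i$ on $\{-1,1\}^n$ and their influences
$\Inf_i(p)=\sum_{S\ni i}\widehat p(S)^2$. For block-multilinear $p$, the sum of the
square roots of the influences was estimated by N.~Bansal, M.~Sinha, and
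R.~de~Wolf \cite{BSW}. The optimal bound for that class, together with the
resulting approximation by functions of few variables, is due to \cite{ESP}. The
block structure is in fact unnecessary.

\begin{corollary}\label{cube}
If $p:\{-1,1\}^n\to\mathbb R$ has degree at most $m$ and $\|p\|_{\cb}\le1$, then
\[
\sum_{i=1}^n\sqrt{\Inf_i(p)}\le m
\qquad\text{and}\qquad
\Bigl(\sum_S|\widehat p(S)|^{\frac{2m}{m+1}}\Bigr)^{\frac{m+1}{2m}}\le\sqrt{2e}.
\]
For every $\varepsilon>0$, there is a function of at most $m^2/\varepsilon^2$
variables whose $L^2$-distance from $p$ is at most $\varepsilon$.
\end{corollary}

The second concerns the Sidon constant $S(m,n)$, the least $C$ such that
$\sum|a_\alpha|\le C\|P\|_\infty$ for all $m$-homogeneous $P$ on $\C^n$. We define
$S^{\cb}(m,n)\le S(m,n)$ in the same way with $\|P\|_{\cb}$, and we put
\[
\sigma(m,n)=\sqrt{\frac{n^{m-1}}{(m-1)!}}.
\]
The constant $S(m,n)$ was determined up to a factor $C^m$ in \cite{DFOOS}. By
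\cite[Theorem C]{PT}, the ratio $S(m,n)/\sigma(m,n)$ lies between a multiple of
$m^{-1/2}$ and a multiple of a fixed power of $m$ when $n\ge m^2$. For the
completely bounded norm and large $n$, we find the exact power.

\begin{theorem}\label{sidon}
There is an absolute constant $C$ such that
\begin{equation}\label{sidonupper}
S^{\cb}(m,n)\le C\,m^{-1/4}\sigma(m,n)
\end{equation}
whenever $m\ge2$ and $n\ge m^2$. On the other hand, for every $m\ge2$,
\begin{equation}\label{sidonlower}
\liminf_{n\to\infty}\frac{S(m,n)}{\sigma(m,n)}\ge
\liminf_{n\to\infty}\frac{S^{\cb}(m,n)}{\sigma(m,n)}\ge
\Bigl(\frac{m^m}{e^m\,m!}\Bigr)^{1/2}\ge e^{-1/2}m^{-1/4}.
\end{equation}
\end{theorem}

In particular, for $n$ large in terms of $m$, the lower bound of \cite{PT} for the
ordinary Sidon constant improves by a factor of order $m^{1/4}$.

\section{Preliminaries on Hankel matrices and multipliers}

Let $P$ have degree at most $m$. All nonzero entries of $\Gamma_i$ lie in the rows
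with $|\beta|+j<m$ and the columns with $k+|\gamma|<m$. We keep only these rows and
columns, so that $\Gamma_i$ is a finite matrix. With each row $r=(\beta,j)$ and
each column $c=(k,\gamma)$ we associate the characters
\begin{equation}\label{characters}
f_r=z_1^{-\beta_1}\cdots z_{i-1}^{-\beta_{i-1}}z_i^{-j-1},\qquad
e_c=z_i^{k}z_{i+1}^{\gamma_1}\cdots z_n^{\gamma_{n-i}}
\end{equation}
of the torus $\T^n$. The exponent of $z_i$ is negative in $f_r$ and nonnegative in
$e_c$. Hence, for fixed $i$, all the $f_r$ and $e_c$ together form an orthonormal
system in $L^2(\T^n)$.

Since $\Gamma_i(r,c)=\langle P\overline{e_c},\overline{f_r}\rangle$, the operator
norm of $\Gamma_i$ is at most $\|P\|_\infty$. It is also at most
$\|\Gamma_i\|_{S_1}$. Each coefficient $a_\alpha$ occupies exactly $\alpha_i$
positions in $\Gamma_i$, and therefore
\begin{equation}\label{HS}
\sum_\alpha\alpha_i|a_\alpha|^2=\|\Gamma_i\|_{S_2}^2
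\le\min\bigl\{\|P\|_\infty,\|\Gamma_i\|_{S_1}\bigr\}\,\|\Gamma_i\|_{S_1}.
\end{equation}

We will also use a standard averaging device. If $F(z)=\sum F_\alpha z^\alpha$ has
absolutely summable coefficients and $K$ is a trigonometric polynomial in one
variable, then
\[
\sum_\alpha\widehat K(|\alpha|)F_\alpha T_1^{\alpha_1}\cdots T_n^{\alpha_n}
=\int_0^{2\pi}K(\theta)F(e^{-\im\theta}T_1,\dots,e^{-\im\theta}T_n)\,
\frac{d\theta}{2\pi}.
\]
Consequently,
\begin{equation}\label{multiplier}
\Bigl\|\sum_\alpha\widehat K(|\alpha|)F_\alpha z^\alpha\Bigr\|_{\cb}
\le\|K\|_{L^1(\T)}\|F\|_{\cb}.
\end{equation}
In particular, passing to a homogeneous part does not increase $\|\cdot\|_{\cb}$.

\section{Proof of Theorem~\ref{main}}

We use Theorem~\ref{bernstein}, which is proved in the next section, and two
counting lemmas. In both lemmas, $s_1,\dots,s_n$ are numbers with
\[
0<s_i\le1,\qquad\sum_{i=1}^ns_i\le m,
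\]
and we set
\[
Y(\alpha)=\frac1m\sum_{i=1}^n\frac{\alpha_i}{s_i}.
\]

\begin{lemma}\label{crude}
We have $\sum_{|\alpha|\le m}(1+Y(\alpha))^{-m}\le e^m$.
\end{lemma}

\begin{proof}
Put $\rho_i=s_i/(1+s_i)$. The number $\rho^{-\alpha}=\prod_i(1+1/s_i)^{\alpha_i}$
is a product of $|\alpha|$ factors, to which we append $m-|\alpha|$ factors equal
to $1$. The arithmetic--geometric mean inequality gives
$\rho^{-\alpha}\le(1+Y(\alpha))^m$. It remains to note that
$\sum_{\alpha\in\N_0^n}\rho^\alpha=\prod_i(1+s_i)\le e^m$.
\end{proof}

\begin{lemma}\label{count}
For $y\ge0$, let $N(y)$ be the number of $\alpha\in\N_0^n$ with $|\alpha|\le m$ and
$Y(\alpha)\le y$. Then
\[
N(y)^{1/m}\le\frac{(1+y)^{1+y}}{y^y}\le4+4(y-1)\log2.
\]
\end{lemma}

\begin{proof}
Since $N(0)=1$, we may assume that $y>0$. Consider the increasing function
\[
L(w)=-\log(1-e^{-1/w}),\qquad w>0.
\]
With $x=1/w$, we have $L'(w)=x^2/(e^x-1)$. This expression increases with $x$ on
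$(0,1]$, because $2(1-e^{-x})\ge2x-x^2\ge x$ there. Thus $L$ is concave on
$[1,\infty)$, and $L(w)-wL'(w)$ is nondecreasing on that interval. The latter
function vanishes at $w=1/\log2$. Hence
\begin{equation}\label{quotient}
L(w)/w\quad\text{is nonincreasing for }w\ge1/\log2.
\end{equation}

Now put
\[
\tau=\min\{y,1/y\},\qquad\kappa=\max\{1,y\}\log(1+\tau),\qquad k_0=m\min\{1,y\}.
\]
Then $0<\kappa\le1$ and
\begin{equation}\label{threshold}
\frac{my}{\kappa k_0}=\frac1{\log(1+\tau)}\ge\frac1{\log2}.
\end{equation}
Let $\rho_i=1-e^{-\kappa s_i}$, so that
$\sum_{\alpha\in\N_0^n}\rho^\alpha=\prod_ie^{\kappa s_i}\le e^{\kappa m}$.

Suppose that $\alpha\ne0$ is counted by $N(y)$, and write $k=|\alpha|$. Since
$s_i\le1$, we have $k\le mY(\alpha)\le my$, and so $k\le k_0$. All the numbers
$1/(\kappa s_i)$ are at least $1$. Jensen's inequality, followed by
\eqref{quotient} and \eqref{threshold}, therefore gives
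\[
-\log\rho^\alpha=\sum_i\alpha_iL\Bigl(\frac1{\kappa s_i}\Bigr)
\le kL\Bigl(\frac{my}{\kappa k}\Bigr)
\le k_0L\Bigl(\frac{my}{\kappa k_0}\Bigr)=k_0\log\Bigl(1+\frac1\tau\Bigr).
\]
The final bound holds trivially for $\alpha=0$. Summing $\rho^\alpha$ over the
indices counted by $N(y)$, we obtain
\[
\frac1m\log N(y)\le\kappa+\frac{k_0}m\log\Bigl(1+\frac1\tau\Bigr)
=\log(1+y)+y\log\Bigl(1+\frac1y\Bigr),
\]
where the last identity holds both for $y\le1$ and for $y\ge1$. This is the first
inequality of the lemma.

For the second, let $\Phi(y)=(1+y)^{1+y}/y^y$. Then $\Phi(1)=4$,
$\Phi'(1)=4\log2$, and
\[
\frac{\Phi''(y)}{\Phi(y)}=\log^2\Bigl(1+\frac1y\Bigr)-\frac1{y(1+y)}\le0,
\]
by the Cauchy--Schwarz inequality applied to $\int_y^{y+1}du/u$. So $\Phi$ lies
below its tangent at $y=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\|P\|_{\cb}=1$ and that $P$ depends on each of its variables.
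Put
\[
c_i=\|\Gamma_i\|_{S_1}>0,\qquad s_i=\min\{1,c_i\}.
\]
Theorem~\ref{bernstein} gives $\sum s_i\le\sum c_i\le m$, so both lemmas apply. By
\eqref{HS}, $\sum_\alpha\alpha_i|a_\alpha|^2\le s_ic_i$. Together with Parseval's
identity, this yields
\begin{equation}\label{moments}
\sum_\alpha|a_\alpha|^2\le1,\qquad
\sum_\alpha Y(\alpha)|a_\alpha|^2\le\frac1m\sum_ic_i\le1.
\end{equation}
For any positive weight $W$, H\"older's inequality gives
\begin{equation}\label{holder}
\Bigl(\sum_{|\alpha|\le m}|a_\alpha|^{\frac{2m}{m+1}}\Bigr)^{\frac{m+1}m}
\le\Bigl(\sum_{|\alpha|\le m}W(\alpha)|a_\alpha|^2\Bigr)
\Bigl(\sum_{|\alpha|\le m}W(\alpha)^{-m}\Bigr)^{\frac1m}.
\end{equation}
If $W=1+Y$, then the right-hand side is at most $2e$ by \eqref{moments} and
Lemma~\ref{crude}. This proves the first bound in \eqref{mainineq}.

For the second bound, we choose
\[
W(\alpha)=(4-4\log2)+(4\log2)\,Y(\alpha).
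\]
Both coefficients are positive, so the first factor on the right of \eqref{holder}
is at most $4$. To estimate the second factor, we split the indices according to
the size of $Y$.

When $Y(\alpha)>30$, we have $W(\alpha)\ge e(1+Y(\alpha))$, because $4\log2>e$ and
$4+116\log2>31e$. By Lemma~\ref{crude}, these indices contribute at most $1$ to
$\sum W(\alpha)^{-m}$.

List the remaining indices as $\alpha^{(1)},\dots,\alpha^{(J)}$, in order of
nondecreasing $Y$. Lemma~\ref{count} shows that
\[
j\le N\bigl(Y(\alpha^{(j)})\bigr)\le W(\alpha^{(j)})^m
\qquad\text{and}\qquad J\le(4+116\log2)^m\le e^{5m}.
\]
These indices therefore contribute at most $\sum_{j\le J}1/j\le1+5m$. Thus the
right-hand side of \eqref{holder} is at most $4(5m+2)^{1/m}$. This proves
\eqref{mainineq}, and hence $\limsup_mD_m^{\cb}\le2$.

For the lower estimate, we use the Blaschke--Fej\'er example of Pellegrino and
Teixeira \cite{PT}. The Taylor coefficients of
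\[
b(\zeta)=\frac{\sqrt2\,\zeta-1}{\sqrt2-\zeta}=\sum_{k\ge0}b_k\zeta^k
\]
satisfy $|b_k|^2=2^{-k-1}$. For large $m$, let $h=\lceil m^{3/4}\rceil$ and
$n=m-h$, and put
\[
B(z)=b(z_1)\cdots b(z_n)=\sum_\alpha B_\alpha z^\alpha.
\]
Since $B(T_1,\dots,T_n)=b(T_1)\cdots b(T_n)$, von Neumann's inequality gives
$\|B\|_{\cb}\le1$. Let $P$ be the polynomial with coefficients
\[
a_\alpha=\max\Bigl\{0,\,1-\frac{\bigl||\alpha|-n\bigr|}h\Bigr\}B_\alpha.
\]
Its degree is at most $m$. Applying \eqref{multiplier} with $K$ equal to
$e^{\im n\theta}$ times a Fej\'er kernel, we get $\|P\|_{\cb}\le1$.

The numbers $|B_\alpha|^2=2^{-n-|\alpha|}$ form a probability distribution under
which $|\alpha|$ has mean $n$ and variance $2n$. Let $E$ be the set of $\alpha$
with $\bigl||\alpha|-n\bigr|\le m^{2/3}$. Chebyshev's inequality and the relation
$m^{2/3}=o(h)$ show that $\sum_{\alpha\in E}|a_\alpha|^2\to1$. Moreover,
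$|a_\alpha|\le2^{-(1-o(1))m}$ uniformly on $E$. Hence
\[
\sum_\alpha|a_\alpha|^{\frac{2m}{m+1}}
\ge\Bigl(\max_{\alpha\in E}|a_\alpha|\Bigr)^{-\frac2{m+1}}
\sum_{\alpha\in E}|a_\alpha|^2\ge4-o(1),
\]
and so $\liminf_mD_m^{\cb}\ge2$.
\end{proof}

\section{Proofs of Theorem~\ref{bernstein} and Corollary~\ref{cube}}

Testing a polynomial on contractions built from its own coefficients is a method
that goes back to N.~Varopoulos \cite{Var}. In \cite{ADEP,ESP}, such contractions
are substituted for one block of variables, while the other blocks are used to
generate orthonormal vectors. Having no blocks at our disposal, we perturb all
the variables at once and differentiate. The use of Bernstein's inequality along a
path of unitary operators is familiar from the theory of operator Lipschitz
functions; see \cite{AP}.

\begin{proof}[Proof of Theorem~\ref{bernstein}]
Let $U_i$ be multiplication by $z_i$ on $L^2(\T^n)$. Fix $i$, and let $f_r$ and
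$e_c$ be as in \eqref{characters}. By polar decomposition, there is a partially
isometric matrix $(v_{rc})$ such that
\[
\sum_{r,c}\Gamma_i(r,c)\,v_{rc}=\|\Gamma_i\|_{S_1}.
\]
Define $V_i$ by $V_ie_c=\sum_rv_{rc}f_r$, and let $V_i$ vanish on the orthogonal
complement of the vectors $e_c$. This is a partial isometry whose initial and final
spaces are orthogonal. Hence $X_i=V_i+V_i^*$ is self-adjoint and $X_i^2$ is a
projection, so that the spectrum of $X_i$ is contained in $\{-1,0,1\}$. We also
have $\langle X_ie_c,f_r\rangle=v_{rc}$.

For real $\theta$, the operators
\[
U_i(\theta)=U_i\exp(\im\theta X_i)
\]
are unitary, and each is a trigonometric polynomial in $\theta$ of degree at most
$1$. It follows that
\[
F(\theta)=\bigl\langle P(U_1(\theta),\dots,U_n(\theta))1,1\bigr\rangle
\]
is a trigonometric polynomial of degree at most $m$ with $|F|\le\|P\|_{\cb}$.
Bernstein's inequality gives $|F'(0)|\le m\|P\|_{\cb}$.

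The derivative of $U_i(\theta)^{\alpha_i}$ at $\theta=0$ is
$\im\sum_{j+k+1=\alpha_i}U_i^{j+1}X_iU_i^k$. If $\alpha=(\beta,j+k+1,\gamma)$,
$r=(\beta,j)$, and $c=(k,\gamma)$, then
\[
\bigl\langle U_1^{\alpha_1}\cdots U_{i-1}^{\alpha_{i-1}}U_i^{j+1}X_i
U_i^kU_{i+1}^{\alpha_{i+1}}\cdots U_n^{\alpha_n}1,1\bigr\rangle
=\langle X_ie_c,f_r\rangle.
\]
The product rule now yields
\[
F'(0)=\im\sum_{i=1}^n\sum_{r,c}\Gamma_i(r,c)\langle X_ie_c,f_r\rangle
=\im\sum_{i=1}^n\|\Gamma_i\|_{S_1},
\]
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cube}]
By \eqref{HS}, $\sqrt{\Inf_i(p)}=\|\Gamma_i(p)\|_{S_2}\le\|\Gamma_i(p)\|_{S_1}$.
The two inequalities thus follow from Theorems~\ref{bernstein} and~\ref{main}. The
set $I$ of indices with $\sqrt{\Inf_i(p)}>\varepsilon^2/m$ has at most
$m^2/\varepsilon^2$ elements, and
\[
\sum_{S\not\subset I}\widehat p(S)^2\le\sum_{i\notin I}\Inf_i(p)
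\le\frac{\varepsilon^2}m\sum_i\sqrt{\Inf_i(p)}\le\varepsilon^2.
\]
So $\sum_{S\subset I}\widehat p(S)\prod_{i\in S}x_i$ is the required approximation.
\end{proof}

In \cite{ESP}, the norm of a real polynomial is defined with real matrices. It
agrees with ours. Indeed, $p(T_1,\dots,T_n)\xi$ is unchanged when the $T_i$ are
compressed to a suitable finite-dimensional subspace, and a complex matrix may be
regarded as a real matrix of twice the size.

\section{Proof of Theorem~\ref{sidon}}

For the lower estimate, we need a bounded function of one variable whose
coefficients have nearly geometric moduli. We obtain it by stationary phase, a
classical way of constructing flat polynomials; compare \cite{Kah}.

\begin{lemma}\label{chirp}
Let $0<\delta<R$. For $t\ge1$, there are absolutely convergent power series
$\varphi_t(\zeta)=\sum_{k\ge1}u_k\zeta^k$, bounded by $1$ on $\D$, such that
\[
|u_k|=(1+o(1))\,t^{-1/2}e^{-k/(2t)}
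\]
as $t\to\infty$, uniformly for $\delta t\le k\le Rt$.
\end{lemma}

\begin{proof}
Let $\psi$ be a real function on $(0,2\pi)$ with
$\psi'(\theta)=-\log(1-\theta/(2\pi))$, so that $2\pi\psi''=e^{\psi'}$. Choose a
smooth function $\chi$ with compact support in $(0,2\pi)$ such that $0\le\chi\le1$
and $\chi=1$ wherever $\delta\le\psi'\le R$. Put $g=\chi e^{\im t\psi}$, and consider
\[
\widehat g(k)=\frac1{2\pi}\int_0^{2\pi}\chi(\theta)
e^{\im(t\psi(\theta)-k\theta)}\,d\theta.
\]
For $k\le0$, the derivative of the phase is at least a constant times $t+|k|$ on
the support of $\chi$, while its higher derivatives are $O(t)$. Two integrations by
parts give $\widehat g(k)=O((t+|k|)^{-2})$. Hence
$\eta=\sum_{k\le0}|\widehat g(k)|=O(1/t)$. The coefficients
$u_k=\widehat g(k)/(1+\eta)$, $k\ge1$, define a function bounded by $1$.

If $\delta\le k/t\le R$, the phase has a single critical point $\theta_k$. It is
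nondegenerate and is determined by $\psi'(\theta_k)=k/t$. The stationary phase
formula \cite[Section 7.7]{Hor} gives, uniformly in this range,
\[
|\widehat g(k)|=\frac{1+o(1)}{\sqrt{2\pi t\psi''(\theta_k)}}
=(1+o(1))\,t^{-1/2}e^{-k/(2t)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sidon}]
We begin with \eqref{sidonupper}. Let $P$ be $m$-homogeneous with
$\|P\|_{\cb}\le1$. Then $\Gamma_i$ is the direct sum of the blocks $\Gamma_{i,l}$,
$0\le l\le m-1$, formed by the rows with $|\beta|+j=l$ and the columns with
$k+|\gamma|=m-1-l$. The trace norm is additive over direct sums, so
Theorem~\ref{bernstein} gives
\[
\sum_{l=0}^{m-1}\sum_{i=1}^n\|\Gamma_{i,l}\|_{S_2}\le m.
\]
At least $m/2$ values of $l$ satisfy $\min\{l,m-1-l\}\ge\lfloor m/4\rfloor$. We fix
one of them for which $\sum_i\|\Gamma_{i,l}\|_{S_2}\le2$.

The entries of $\Gamma_{i,l}$ are the coefficients of the monomials
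$z_{j_1}\cdots z_{j_m}$ with $j_1\le\dots\le j_m$ and $j_{l+1}=i$, each occurring
once. With $x=(i+m)/(n+2m)$, their number is
\[
N_i=\binom{i+l-1}{l}\binom{n-i+m-1-l}{m-1-l}
\le\frac{(n+2m)^{m-1}}{(m-1)!}\binom{m-1}{l}x^l(1-x)^{m-1-l}.
\]
By Stirling's formula and the choice of $l$, we have
$\binom{m-1}{l}x^l(1-x)^{m-1-l}\le C_0m^{-1/2}$ for $0\le x\le1$, with $C_0$
absolute. Also, $(n+2m)^{m-1}\le e^2n^{m-1}$ because $n\ge m^2$. The
Cauchy--Schwarz inequality therefore gives
\[
\sum_\alpha|a_\alpha|\le\sum_{i=1}^n\sqrt{N_i}\,\|\Gamma_{i,l}\|_{S_2}
\le2e\sqrt{C_0}\,m^{-1/4}\sigma(m,n),
\]
which is \eqref{sidonupper}.

To prove \eqref{sidonlower}, we fix $m$ and $0<\delta<1/2$, and we let
$n\to\infty$. Take $u_k$ from Lemma~\ref{chirp} with $t=n/m$ and $R=m+1$, and put
\[
Q(z)=u_{n+1}+\sum_{r=1}^n\ \sum_{1\le i_1<\dots<i_r\le n}
u_{i_1}u_{i_2-i_1}\cdots u_{i_r-i_{r-1}}u_{n+1-i_r}\,z_{i_1}\cdots z_{i_r}.
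\]
We claim that $\|Q\|_{\cb}\le1$. Given contractions $T_1,\dots,T_n$ and a vector
$\xi$, set $y_{n+1}=\xi$ and define, by downward recursion,
\[
x_i=\sum_{j=i+1}^{n+1}u_{j-i}\,y_j\quad(0\le i\le n),\qquad
y_i=T_ix_i\quad(1\le i\le n).
\]
Expanding the recursion shows that $x_0=Q(T_1,\dots,T_n)\xi$. Since
$|\varphi_t|\le1$, the Toeplitz matrix $(u_{j-i})$, with $u_k=0$ for $k\le0$, is a
contraction on square-summable sequences of vectors. Hence
\[
\sum_{i=0}^n\|x_i\|^2\le\sum_{j=1}^{n+1}\|y_j\|^2
\le\sum_{i=1}^n\|x_i\|^2+\|\xi\|^2.
\]
Thus $\|x_0\|\le\|\xi\|$, as claimed.

By \eqref{multiplier}, the $m$-homogeneous part $P$ of $Q$ also satisfies
$\|P\|_{\cb}\le1$. Its coefficients are the products $u_{k_0}\cdots u_{k_m}$, one
for each way of writing $n+1=k_0+\dots+k_m$ with positive integers $k_j$. The
number of such representations with all $k_j\ge\delta t$ is
\[
(1+o(1))\Bigl(1-\frac{(m+1)\delta}m\Bigr)^m\frac{n^m}{m!}.
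\]
By Lemma~\ref{chirp}, the corresponding coefficients all have modulus
$(1+o(1))\,t^{-(m+1)/2}e^{-m/2}$. Finally,
\[
\frac{n^m}{m!}\Bigl(\frac mn\Bigr)^{\frac{m+1}2}e^{-m/2}
=\Bigl(\frac{m^m}{e^m\,m!}\Bigr)^{1/2}\sigma(m,n).
\]
Letting first $n\to\infty$ and then $\delta\to0$, we obtain the middle inequality
in \eqref{sidonlower}. The last one follows from $m!\le e\,m^{m+1/2}e^{-m}$.
\end{proof}

\end{document}
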